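\documentclass{amsart}
\usepackage{amsmath,amssymb}

\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Sph{\mathbb{S}^{d-1}}
\def\eps{\varepsilon}
\def\Hs{\mathcal{H}}
\def\V{\mathcal{V}}
\def\tr{\operatorname{tr}}
\def\vem{\vspace{0.6em}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Non-unique blow-ups]{Non-unique blow-ups in the fully nonlinear Alt-Phillips problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that blow-ups in the fully nonlinear Alt-Phillips problem $F(D^2u)=u^{\gamma-1}$ can be neither homogeneous nor unique.

For every $\gamma\in(1,2)$ and $d\ge3$, we construct a spiraling solution for an operator $F$ that is convex, uniformly elliptic and rotation invariant. For $d\ge5$, uniqueness fails even up to rotations. The same holds for $\gamma\in(0,1)$ with concave operators.
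\end{abstract}
\maketitle

\section{Introduction}

Given a uniformly elliptic operator $F$ and an exponent $\gamma\in(0,2)$, the \textit{fully nonlinear Alt-Phillips problem} concerns $C^1$ functions on a domain of $\R^d$ that satisfy
\begin{equation}
\label{EqnAP}
u\ge0,\qquad F(D^2u)=u^{\gamma-1}\ \text{ in }\{u>0\}.
\end{equation}
When $F$ is the Laplacian, this is the problem of Alt-Phillips \cite{AP}.

Suppose that the origin lies on the \textit{free boundary} $\partial\{u>0\}$. The solution is studied there through the rescalings
\begin{equation}
\label{EqnRescaling}
u_r(x):=r^{-\beta}u(rx),\qquad \beta:=\frac{2}{2-\gamma}.
\end{equation}
Their subsequential limits as $r\to0$ are the \textit{blow-ups}. Two questions come before any finer analysis: are blow-ups homogeneous, and is the blow-up unique?

For the Laplacian and $\gamma\in(1,2)$, homogeneity follows from the monotonicity formula of Weiss \cite{W}. Carducci-Tortone \cite{CT} proved uniqueness at all singular points when $d\le4$, and in every dimension when some blow-up is positive away from the origin. At these points, Choi-Kim-Lee \cite{CKL} identified the next term in the expansion of $u$.

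For $\gamma=1$, equation \eqref{EqnAP} is the \textit{obstacle problem}, where the blow-up at a singular point is a unique quadratic polynomial \cite{C}. Here the answers do not depend on a monotonicity formula. Savin-Yu \cite{SY} showed that they remain positive for all convex operators of class $C^{1,\alpha}$.

\vem

Much less is known when $F$ is nonlinear and $\gamma\ne1$. For convex $F$ and $\gamma\in(1,2)$, Wu-Yu \cite{WY} obtained the optimal regularity of solutions and the $C^1$ regularity of the regular part of the free boundary. See \cite{WaY,Z} for later developments, and \cite{AT} for $\gamma\in(0,1)$. It is pointed out in \cite{WY} that homogeneity of blow-ups cannot be expected in this setting. As far as we know, however, no example of a non-homogeneous or non-unique blow-up has been given.

We answer both questions in the negative for every $\gamma\ne1$, within the following narrow class of operators.

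\begin{defi}
\label{DefAdmissible}
A function $F$ on symmetric $d\times d$ matrices is \textit{admissible} if
\begin{enumerate}
\item $F(tM)=tF(M)$ and $F(OMO^T)=F(M)$ for $t>0$ and $O\in O(d)$;
\item $F$ is $C^\infty$ away from $M=0$;
\item there are constants $0<a_-\le a_+$ such that
$$a_-\tr P\le F(M+P)-F(M)\le a_+\tr P\quad\text{for all }M\text{ and all }P\ge0;$$
\item $F$ is convex if $\gamma>1$, and concave if $\gamma<1$.
\end{enumerate}
\end{defi}

Write points of $\R^d$ as $(z,y)\in\mathbb{C}\times\R^{d-2}$, and consider the rotations
\begin{equation}
\label{EqnRotation}
R_s(z,y):=(e^{is}z,y).
\end{equation}
The \textbf{first main result} is the existence of logarithmic spirals.

\begin{thm}
\label{ThmSpiral}
Let $d\ge3$ and $\gamma\in(0,1)\cup(1,2)$. There are an admissible operator $F$, a number $\tau>0$, and a convex solution $u$ to \eqref{EqnAP} in $\R^d$ with $\{u=0\}=\{0\}$, such that
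\begin{equation}
\label{EqnSpiral}
u_r=u\circ R_{\tau\log r}\quad\text{for all }r>0,
\end{equation}
and $u$ is not invariant under the group $\{R_s\}$.

In particular, $u$ has infinitely many blow-ups at the origin, namely the functions $u\circ R_s$, and none of them is homogeneous.
\end{thm}

These blow-ups are rotations of one another. The \textbf{second main result} shows that even this can fail.

\begin{thm}
\label{ThmPulse}
Let $d\ge5$ and $\gamma\in(0,1)\cup(1,2)$. There are an admissible operator $F$ and a convex solution $u$ to \eqref{EqnAP} in $\R^d$ with $\{u=0\}=\{0\}$, such that $u_r$ is periodic in $\log r$ and
$$
\liminf_{r\to0}\ r^{-\beta}\sup_{B_r}u<\limsup_{r\to0}\ r^{-\beta}\sup_{B_r}u.
$$
\end{thm}

In both theorems $u$ is smooth away from the origin. When $\gamma>1$, it is a $C^2$ solution of $F(D^2u)=u^{\gamma-1}$ in all of $\R^d$.

\begin{cor}
\label{CorWeiss}
For the operator in Theorem \ref{ThmSpiral}, there is no functional $W$ such that, for every solution $v$ with $v(0)=0$, the function $r\mapsto W(v_r)$ is monotone, and is constant only if $v$ is homogeneous.

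Moreover, given $\eta>0$, we can take $a_-=1$ and $a_+=1+\eta$ whenever $\gamma$ is smaller than, and sufficiently close to, $2-\frac{4}{d+7}$.
\end{cor}

Thus Weiss's formula has no counterpart for certain convex, rotation invariant operators arbitrarily close to the Laplacian.

\begin{rem}
For $\gamma>1$, the restriction $d\ge3$ in Theorem \ref{ThmSpiral} is sharp (see Proposition \ref{PropPlane}), and the points with non-unique blow-ups can fill a subspace of dimension $d-3$ (see Remark \ref{RemCylinder}).

Our operators depend on $\gamma$. We do not decide whether blow-ups in the plane are always homogeneous, or whether Theorem \ref{ThmPulse} holds for $d=3,4$.
\end{rem}

\vem

The solutions are perturbations of $|x|^\beta$. We choose $F$ so that the linearized equation on $\Sph$ has a kernel, consisting of the spherical harmonics of some odd degree $k$. A perturbation in the direction of such a harmonic $Y$ exists only if the error terms are orthogonal to this kernel. We arrange this by modifying $F$. Since $F$ is rotation invariant, to leading order the modification sees only the eigenvalues of the spherical Hessian $\nabla^2Y$. The key point is that these eigenvalues give enough freedom.

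\begin{lem}
\label{LemSpan}
Let $d\ge3$, and let $k\ge3$ be odd. Let $\V$ be the space of spherical harmonics of degree $k$ that are invariant under $O(d-2)$ acting on $y$.

There is $Y\in\V$, not invariant under $\{R_s\}$, with the following property. If $Z\in\V$ satisfies
$$
\int_{\Sph}Z\,g(\Delta Y,|\nabla^2Y|^2)=0\quad\text{for all }g\in C_c^\infty(\R^2),
$$
then $Z=0$.
\end{lem}

Fitting the equation to the desired solution is a familiar strategy for counterexamples, see Nadirashvili-Vl\u{a}du\c{t} \cite{NV} and Mooney-Savin \cite{MS}. The principle that patterns without a mirror symmetry tend to rotate comes from equivariant bifurcation theory \cite{K}. Spirals were found in other free boundary problems, by different methods, in \cite{AK,TVZ}.

\vem

The \textbf{plan of the paper} is the following. Section \ref{SectionPreliminaries} sets up the equation and the operators. Lemma \ref{LemSpan} is proved in Section \ref{SectionSpan}, and Theorem \ref{ThmSpiral} in Section \ref{SectionSpiral}. Section \ref{SectionPulse} contains the proof of Theorem \ref{ThmPulse}.

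\section{Preliminaries}
\label{SectionPreliminaries}

Throughout, $\gamma\in(0,1)\cup(1,2)$ is fixed. Hence $\beta>1$ and $\beta\ne2$, and we set
$$
\iota:=\operatorname{sign}(\gamma-1)=\operatorname{sign}(\beta-2).
$$
The symbols $\nabla$, $\nabla^2$ and $\Delta$ refer to $\Sph$. Matrices carry the Frobenius norm.

\subsection{Solutions that are periodic in scale}

Let $\T:=\R/2\pi\mathbb{Z}$. Given $\tau\in\R$ and a positive function $\varphi(s,\omega)$ on $\T\times\Sph$, put
\begin{equation}
\label{EqnAnsatz}
u(x):=|x|^\beta\varphi(\tau\log|x|,x/|x|).
\end{equation}
In polar coordinates, we find $D^2u=|x|^{\beta-2}\Hs_\tau\varphi$. With $T:=\beta+\tau\partial_s$, the matrix $\Hs_\tau\varphi$ has the following blocks with respect to $\R\omega\oplus\omega^\perp$:
\begin{equation}
\label{EqnHessian}
\Hs_\tau\varphi=
\begin{pmatrix}
T(T-1)\varphi&\nabla(T-1)\varphi\\
\nabla(T-1)\varphi&\nabla^2\varphi+(T\varphi)I
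\end{pmatrix}.
\end{equation}
Note that $\beta-2=\beta(\gamma-1)$. So for admissible $F$, the function $u$ solves \eqref{EqnAP} if and only if
\begin{equation}
\label{EqnProfile}
F(\Hs_\tau\varphi)=\varphi^{\gamma-1}\quad\text{on }\T\times\Sph.
\end{equation}

For $\varphi=1$, we get the positive definite matrix
$$
M_\omega:=\beta I+\beta(\beta-2)\,\omega\otimes\omega,
$$
whose eigenvalues are $\lambda^*:=(\beta(\beta-1),\beta,\dots,\beta)$.

Suppose that $\varphi\in C^{2,1/2}$ solves \eqref{EqnProfile}, with $(\varphi,\Hs_\tau\varphi)$ uniformly close to $(1,M_\omega)$. Then $u$ is $C^1$, convex, and vanishes only at the origin. It is smooth elsewhere by Schauder theory. If $\gamma>1$, then $u\in C^2$ and $D^2u(0)=0$.

\subsection{A resonant operator}
\label{SubsectionResonant}

Fix an odd integer $k\ge3$ such that
\begin{equation}
\label{EqnK}
\Lambda_k:=k(k+d-2)>2(\beta+d-2).
\end{equation}
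Define $a$ and $a_0$ by
\begin{equation}
\label{EqnA}
a\Lambda_k=2-\gamma,\qquad a_0\beta(\beta-1)+a\beta(d-1)=1.
\end{equation}
Then $a>0$, and \eqref{EqnK} gives
\begin{equation}
\label{EqnRatio}
\frac{a_0}{a}=\frac{\Lambda_k-2(d-1)}{2(\beta-1)}>1.
\end{equation}

We describe operators by symmetric functions $f$ of the eigenvalues $\lambda=(\lambda_0,\dots,\lambda_{d-1})$, using three standard facts about $F(M)=f(\lambda(M))$. If $f$ is convex, then so is $F$ \cite{Da}. If $f$ is smooth away from $0$, then so is $F$ \cite{Ba}. If $a_-\le\partial_if\le a_+$ for all $i$, then Definition \ref{DefAdmissible}(3) holds, by the monotonicity of the ordered eigenvalues.

Let $\ell(\lambda):=\max\lambda_i$ if $\gamma>1$, and $\ell(\lambda):=\min\lambda_i$ if $\gamma<1$. We smooth $\ell$ as in \cite[Section 3.4]{Sc}. For a smooth radial probability density $\varrho$ supported in $B_\eps$, set
$$
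\tilde\ell(\lambda):=\int\ell(\lambda+|\lambda|\zeta)\varrho(\zeta)\,d\zeta.
$$
This function is symmetric, $1$-homogeneous and smooth away from $0$, with $-\eps\le\partial_i\tilde\ell\le1+\eps$. Also, $\iota\tilde\ell$ is convex. Indeed, $\iota[\ell(\lambda+h\zeta)+\ell(\lambda-h\zeta)]$ is convex in $(\lambda,h)$ and non-decreasing in $h\ge0$, so it stays convex when we put $h=|\lambda|$.

Let $F_0$ be the operator given by
\begin{equation}
\label{EqnF0}
f_0(\lambda):=A\sum\lambda_i+B\tilde\ell(\lambda)+\iota\eps|\lambda|,
\end{equation}
where
$$
A:=a-\frac{\iota\eps\beta}{|\lambda^*|},\qquad B:=a_0-a-\frac{\iota\eps\beta(\beta-2)}{|\lambda^*|}.
$$
For small $\eps$, we have $B>0$ and
\begin{equation}
\label{EqnEllipticity}
a-C\eps\le\partial_if_0\le a_0+C\eps,
\end{equation}
with $C$ independent of $\eps$. Thus $F_0$ is admissible. For $\gamma>1$, it is a regularized version of the dominative $p$-Laplacian of Brustad \cite{Br}.

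\vem

Near the ray through $\lambda^*$, we use coordinates $(t,\nu)\in\R\times\R^{d-1}$ defined by
\begin{equation}
\label{EqnCone}
\lambda=t\,(\beta(\beta-1),\beta+\nu_1,\dots,\beta+\nu_{d-1}),\qquad t>0,\quad|\nu|<\tfrac12\beta|\beta-2|.
\end{equation}
On this cone $\ell=\lambda_0$, and $\lambda_0$ is separated from the other entries. From now on, $\eps$ is fixed so small that also $\tilde\ell=\lambda_0$ on the cone.

If the eigenvalues of $M$ are as in \eqref{EqnCone}, let $e$ be a unit eigenvector for the simple eigenvalue $\lambda_0$, and put
$$
t(M):=\frac{\lambda_0}{\beta(\beta-1)},\qquad N(M):=\frac{M}{t(M)}-M_e.
$$
Both are smooth functions of $M$. The matrix $N(M)$ annihilates $e$, and its eigenvalues on $e^\perp$ are $\nu_1,\dots,\nu_{d-1}$. Similarly, we view $\nabla^2Y(\omega)$ as a $d\times d$ matrix that annihilates $\omega$.

\begin{lem}
\label{LemExpansion}
For $(w,\Hs_\tau w)$ small, we have
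\begin{equation}
\label{EqnExpansion}
F_0(\Hs_\tau(1+w))-(1+w)^{\gamma-1}=L_\tau w+\mathcal{Q}(\omega,w,\Hs_\tau w).
\end{equation}
Here $\mathcal{Q}(\omega,w,E)=O(w^2+|E|^2)$ is smooth and independent of $\tau$, and
$$
L_\tau:=a_0\tau^2\partial_s^2+b\tau\partial_s+a(\Delta+\Lambda_k),\qquad b:=a_0(2\beta-1)+a(d-1)>0.
$$

If $Y$ is a spherical harmonic of degree $k$, then
$$
q_Y:=\lim_{\delta\to0}\delta^{-2}\mathcal{Q}(\omega,\delta Y,\delta\Hs_0Y)
$$
is orthogonal to all spherical harmonics of degree $k$. Moreover,
\begin{equation}
\label{EqnDN}
N(M_\omega)=0,\qquad DN(M_\omega)[\Hs_0Y]=\nabla^2Y.
\end{equation}
\end{lem}

\begin{proof}
Near $M_\omega$, we have $F_0(M)=A\tr M+B\lambda_0+\iota\eps|M|$. Hence
$$
DF_0(M_\omega)=aI+(a_0-a)\,\omega\otimes\omega.
$$
Homogeneity and \eqref{EqnA} give $F_0(M_\omega)=1$. By \eqref{EqnHessian}, the linear part of the left-hand side of \eqref{EqnExpansion} is
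$$
a_0T(T-1)w+a\Delta w+a(d-1)Tw-(\gamma-1)w,
$$
which equals $L_\tau w$ by \eqref{EqnA}.

Next, we have
$$
2q_Y=D^2F_0(M_\omega)[\Hs_0Y,\Hs_0Y]-(\gamma-1)(\gamma-2)Y^2.
$$
Since $k$ is odd, the function $Y$ and the matrix $\Hs_0Y$ are odd in $\omega$, while $M_\omega$ is even. So $q_Y$ is even, and is orthogonal to the harmonics of degree $k$.

Finally, differentiating $N(M)e=0$ shows that $DN(M_\omega)[E]$ has only a block on $\omega^\perp$. The variation of $M_e$ has no such block. Therefore
$$
DN(M_\omega)[E]=E|_{\omega^\perp}-\frac{\omega\cdot E\omega}{\beta-1}I.
$$
For $E=\Hs_0Y$, this is $\nabla^2Y$.
\end{proof}

\subsection{Perturbations of the operator}

Let $G\in C_c^\infty(\R^{d-1})$ be a symmetric function, and let $\delta>0$ be small. In the coordinates \eqref{EqnCone}, define
\begin{equation}
\label{EqnPerturbed}
f:=f_0+\delta^2\,t\,G(\nu/\delta).
\end{equation}
Extend $f$ by symmetry to the permuted copies of the cone, which are pairwise disjoint, and put $f:=f_0$ elsewhere. We denote the resulting operator by $F_{\delta,G}$.

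\begin{lem}
\label{LemAdmissible}
There is $c_0>0$ such that the following holds. If $G$ is supported in $B_R$ and $\|G\|_{C^2}\le c_0$, then $F_{\delta,G}$ is admissible for all $\delta\le\delta_0(R)$. Its ellipticity constants are within $O(\delta)$ of those in \eqref{EqnEllipticity}.
\end{lem}

\begin{proof}
Once $\delta R<\frac12\beta|\beta-2|$, the function $f$ is smooth away from $0$. It is symmetric and $1$-homogeneous, with $|Df-Df_0|=O(\delta)$.

It remains to check that $\iota D^2f\ge0$ on the cone \eqref{EqnCone}. There $f=t\,h(\nu)$, where $\iota h$ is the sum of an affine function and
$$
\eps\Big(\beta^2(\beta-1)^2+\sum(\beta+\nu_i)^2\Big)^{1/2}+\iota\delta^2G(\nu/\delta).
$$
The first term is uniformly convex on our range of $\nu$, and the Hessian of the second is bounded by $\|G\|_{C^2}$. So $\iota h$ is convex if $c_0$ is small. Since $t$ and $t\nu$ are linear in $\lambda$, the function $\iota f$ is the perspective of a convex function, and is convex.
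\end{proof}

\section{A spanning property}
\label{SectionSpan}

In this section we prove Lemma \ref{LemSpan}. We choose $Y$ so that, near its maximum, the pair $(\Delta Y,|\nabla^2Y|^2)$ determines the point up to the action of $O(d-2)$.

On $\Sph$, we write $\rho:=|y|^2$ and $z=\sqrt{1-\rho}\,e^{i\theta}$.

\begin{lem}
\label{LemY}
There is $Y\in\V$ that attains its maximum at a single point $\omega_*=(e^{i\theta_*},0)$, and such that $(Y,|\nabla^2Y|^2)$ is an injective function of $(\theta,\rho)$ near $(\theta_*,0)$.
\end{lem}

Recall the space $\V$ from Lemma \ref{LemSpan}.

\begin{proof}
\textit{Step 1: The choice of $Y$.}

Write $k=2m+1$. The polynomial
$$
P:=z\sum_{j=0}^mb_j|z|^{2(m-j)}|y|^{2j},\qquad b_0=1,\quad b_{j+1}=-\frac{2(m-j)(m-j+1)}{(j+1)(2j+d-2)}\,b_j,
$$
is harmonic and homogeneous of degree $k$. With $\chi:=\frac{\pi}{2k}$ and a small $\kappa>0$, we take
$$
Y:=\operatorname{Re}(z^k+\kappa e^{-i\chi}P)\in\V.
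$$

The function $\operatorname{Re}z^k=(1-\rho)^{k/2}\cos k\theta$ has exactly $k$ maximum points, located at $\theta_j=2\pi j/k$ on the circle $\{y=0\}$. At each of them, its Hessian has eigenvalues $-k^2,-k,\dots,-k$.

For small $\kappa$, the function $Y$ therefore has exactly one critical point near each of these points. By uniqueness, this critical point is fixed by $O(d-2)$, so it lies on $\{y=0\}$. The critical value is $1+\kappa\cos(\theta_j-\chi)+O(\kappa^2)$. Since $0<\chi<\pi/k$, the maximum of $Y$ is attained at a single point $\omega_*$, with $\theta_*=O(\kappa)$.

\vem

\textit{Step 2: The Jacobian.}

Put $Q:=|\nabla^2Y|^2$. Both $Y$ and $Q$ are restrictions of polynomials in $z$, $\bar z$ and $|y|^2$. Hence they are smooth functions of $(\theta,\rho)$ in a full neighborhood of $(\theta_*,0)$. At that point,
$$
\partial_\theta Y=0,\qquad\partial_\rho Y=-k/2+O(\kappa)\ne0.
$$
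By the inverse function theorem, it suffices to show that $\partial_\theta Q\ne0$ there.

Along the geodesic $\{y=0\}$, the function $Y$ equals
$$
h(\theta):=\cos k\theta+\kappa\cos(\theta-\chi).
$$
By symmetry, $\nabla^2Y$ has the eigenvalue $h''$ along the geodesic, and a single eigenvalue $\mu(\theta)$ in the $d-2$ normal directions. Thus
$$
h''+(d-2)\mu=-\Lambda_kh,\qquad Q=(h'')^2+(d-2)\mu^2.
$$
At $\theta_*$, we have $h'=0$, so $(d-2)\mu'=-h'''$ and
$$
\partial_\theta Q=2h'''(h''-\mu).
$$
Here $h''-\mu=k-k^2+O(\kappa)\ne0$, and
$$
h'''=h'''+k^2h'=-\kappa(k^2-1)\sin(\theta_*-\chi)\ne0.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Lemma \ref{LemSpan}]
Take $Y$ from Lemma \ref{LemY}. The rotations $R_s$ move its only maximum point, so $Y$ is not invariant under them.

Set $p:=(\Delta Y,|\nabla^2Y|^2)$ and $U:=\{Y>Y(\omega_*)-\eta\}$. For small $\eta>0$, the set $U$ lies in the neighborhood from Lemma \ref{LemY}. As $\Delta Y=-\Lambda_kY$, any level set of $p$ that meets $U$ is contained in $U$. Such a level set is thus a single orbit of $O(d-2)$.

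Suppose that $Z\in\V$ is not zero. Being analytic, it is non-zero at some $\omega_0\in U$. It then has a strict sign in a neighborhood of the orbit $p^{-1}(p(\omega_0))$. Take $g\ge0$ with $g(p(\omega_0))>0$, supported in a small ball around $p(\omega_0)$. By compactness, $g(p)$ is supported in that neighborhood, and $\int Zg(p)\ne0$.
\end{proof}

\section{Spiraling solutions}
\label{SectionSpiral}

We now combine Lemma \ref{LemSpan} with the implicit function theorem.

\begin{proof}[Proof of Theorem \ref{ThmSpiral}]
\textit{Step 1: A finite family of operators.}

Take $k$ as in \eqref{EqnK}, and $\V$ and $Y$ as in Lemma \ref{LemSpan}. Let $\Pi$ be the $L^2$ projection onto $\V$, and let $n:=\dim\V$. By Lemma \ref{LemSpan}, there are $g_1,\dots,g_n\in C_c^\infty(\R^2)$ such that
\begin{equation}
\label{EqnBasis}
\text{the functions }\Pi[g_j(\Delta Y,|\nabla^2Y|^2)]\text{ form a basis of }\V.
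\end{equation}
For $c\in\R^n$, define
$$
G_c(\nu):=\sum_jc_j\,g_j\Big(\sum\nu_i,\sum\nu_i^2\Big).
$$
These functions are symmetric and supported in a fixed ball, with $\|G_c\|_{C^2}\le C|c|$.

\vem

\textit{Step 2: The equation on the sphere.}

All functions below are invariant under $O(d-2)$. We look for a solution to \eqref{EqnProfile} with
$$
F=F_{\delta,G_c},\qquad\tau=\delta^2,\qquad\varphi(s,\omega)=(1+\delta Y+\delta^2\psi)(R_s\omega),
$$
where $\psi$ belongs to $X:=\{\psi\in C^{2,1/2}(\Sph):\ \Pi\psi=0\}$.

Since $F$ is rotation invariant, it is enough to solve \eqref{EqnProfile} at $s=0$, where $\partial_s$ acts as $\partial_\theta$. Write $H:=\Hs_\tau\varphi$ at $s=0$. After division by $\delta^2$, the equation becomes $\Psi(\delta,\psi,c)=0$, where
$$
\Psi:=\frac{F_0(H)-\varphi^{\gamma-1}}{\delta^2}+t(H)\sum_jc_j\,g_j\Big(\tr\frac{N(H)}{\delta},\Big|\frac{N(H)}{\delta}\Big|^2\Big).
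$$

For bounded $\psi$ and small $|\delta|$, both $F_0(H)-\varphi^{\gamma-1}$ and $N(H)$ are smooth functions of $(\delta,\psi)$ with values in $C^{1/2}$. By Lemma \ref{LemExpansion} and $(\Delta+\Lambda_k)Y=0$, the first is $O(\delta^2)$ and the second is $O(\delta)$. By Taylor's formula, $\Psi$ extends smoothly to $\delta=0$, with
\begin{equation}
\label{EqnLimit}
\Psi(0,\psi,c)=a(\Delta+\Lambda_k)\psi+q_Y+\sum_jc_j\,g_j(\Delta Y,|\nabla^2Y|^2).
\end{equation}

\vem

\textit{Step 3: Solving the equation.}

The operator $\Delta+\Lambda_k$ maps $X$ isomorphically onto the invariant $C^{1/2}$ functions annihilated by $\Pi$. Lemma \ref{LemExpansion} gives $\Pi q_Y=0$, so $\Psi(0,\psi_0,0)=0$ for some $\psi_0\in X$.

By \eqref{EqnBasis} and \eqref{EqnLimit}, the derivative of $\Psi$ in $(\psi,c)$ at this point is an isomorphism from $X\times\R^n$ onto the invariant $C^{1/2}$ functions. The implicit function theorem gives solutions $(\psi_\delta,c_\delta)$ that converge to $(\psi_0,0)$ as $\delta\to0$.

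Fix a small $\delta>0$. Since $c_\delta$ is small, the operator $F$ is admissible by Lemma \ref{LemAdmissible}. The function $u$ in \eqref{EqnAnsatz} is a convex solution that vanishes only at the origin, and it satisfies \eqref{EqnSpiral} by construction.

Finally, we have $\Pi(u|_{\Sph})=\delta Y$, and $\Pi$ commutes with the rotations $R_s$. As $Y$ is not invariant under them, neither is $u$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorWeiss}]
By \eqref{EqnSpiral}, the function $W(u_r)$ is periodic in $\log r$. If it is monotone, then it is constant, although $u$ is not homogeneous.

The condition $\gamma<2-\frac4{d+7}$ means $\beta<\frac{d+7}2$, which is \eqref{EqnK} for $k=3$. The ratio in \eqref{EqnRatio} is then $\frac{d+5}{2(\beta-1)}$, and it tends to $1$ as $\beta\to\frac{d+7}2$. By \eqref{EqnEllipticity} and Lemma \ref{LemAdmissible}, we can make $a_+/a_-$ arbitrarily close to this ratio by taking first $\eps$ and then $\delta$ small. To normalize, replace $F$ by $F/a_-$ and $u$ by $a_-^{1/(2-\gamma)}u$.
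\end{proof}

\begin{rem}
\label{RemCylinder}
Let $\gamma>1$, and let $f$ and $u$ come from Theorem \ref{ThmSpiral} in $\R^3$. For $d\ge4$, consider
$$
\tilde f(\lambda):=\max_{|I|=3}\Big[f(\lambda_I)+a_-\sum_{i\notin I}\lambda_i\Big].
$$
The corresponding operator has all the properties in Definition \ref{DefAdmissible}, except for smoothness. The maximum is attained when $I$ indexes the three largest entries. Since $u$ is convex, $u(x_1,x_2,x_3)$ is a solution in $\R^d$. Its blow-ups are non-unique at every point of a subspace of dimension $d-3$.
\end{rem}

In the plane, spirals are ruled out by comparison with their mirror images.

\begin{prop}
\label{PropPlane}
Let $d=2$, let $\gamma\in(1,2)$, and let $F$ be admissible. Suppose that $u\ge0$ is a $C^2$ solution of $F(D^2u)=u^{\gamma-1}$ in $\R^2$ that satisfies \eqref{EqnSpiral} with $\tau\ne0$. Then $u$ is radial.
\end{prop}

\begin{proof}
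We have $u=r^\beta\phi(\theta+\tau\log r)$ for a $2\pi$-periodic function $\phi$. The reflection $v=r^\beta\phi(-\theta+\tau\log r)$ solves the same equation. On the universal cover of $\R^2\setminus\{0\}$, use the coordinates $\xi_\pm:=\pm\theta+\tau\log r$, so that
$$
u-v=r^\beta[\phi(\xi_+)-\phi(\xi_-)].
$$
Let $\phi$ attain its minimum at $p$ and its maximum at $q$. Then $u\le v$ on the boundary of the square $[p,p+2\pi]\times[q,q+2\pi]$.

If $\phi$ is not constant, then $u-v$ has a positive maximum inside this square. At that point $D^2u\le D^2v$, which gives $u^{\gamma-1}\le v^{\gamma-1}$. This contradicts $u>v$.
\end{proof}

\section{Pulsating solutions}
\label{SectionPulse}

For Theorem \ref{ThmPulse}, the harmonic $Y$ has to change its shape with the scale. The eigenvalues of $\nabla^2Y$ must then determine both the point and the current shape.

Let $d\ge5$, and write
$$
x=(x_1,y^1,y^2)\in\R\times\R^{d_1}\times\R^{d_2},\qquad d_1=2,\quad d_2=d-3.
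$$
In this section, \textit{invariant} refers to the group $O(d_1)\times O(d_2)$, and $\rho:=(|y^1|^2,|y^2|^2)$. We denote by $\V$ the space of invariant spherical harmonics of degree $k$, and by $\Pi$ the projection onto it.

Let $Z_i\in\V$ be the zonal harmonic polynomial of degree $k$ in the variables $(x_1,y^i)$, normalized by $Z_i(e_1)=1$. For $\mu\in\R^2$, put
$$
Y_\mu:=\mu_1Z_1+\mu_2Z_2,\qquad\mu^*:=(1,0).
$$
We have $Z_1=R^kP_k(x_1/R)$, where $R=|(x_1,y^1)|$ and $P_k$ is the Legendre polynomial. As $k$ is odd, $e_1$ is the only maximum point of $Z_1$ on $\Sph$.

At $e_1$, the Hessian $\nabla^2Z_i$ has the eigenvalue
\begin{equation}
\label{EqnZonal}
-\frac{k(k+d_i-1)}{d_i}\ \text{ on }\R^{d_i},\qquad\text{and}\quad-k\ \text{ on the other factor.}
\end{equation}
Let $\nu(\mu,\omega)\in\R^{d-1}$ list the eigenvalues of $\nabla^2Y_\mu(\omega)$ on $\omega^\perp$, and put $\nu^*:=\nu(\mu^*,e_1)$. Lists of eigenvalues are understood up to permutation.

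A list $\nu$ near $\nu^*$ splits into two separated clusters of negative numbers, of sizes $d_1$ and $d_2$. Let $\bar\nu_i$ be their means and $\sigma_i$ their standard deviations, and set
$$
J(\nu):=(\bar\nu_1,\bar\nu_2,\sigma_1,\sigma_2).
$$
Where $\sigma_1,\sigma_2>0$, this is a smooth function of $\nu$, and also of the underlying matrix. Note that
\begin{equation}
\label{EqnProper}
|\nu-\nu^*|^2=\sum_id_i\big[(\bar\nu_i-\bar\nu_i^*)^2+\sigma_i^2\big].
\end{equation}

\begin{lem}
\label{LemReading}
There are a neighborhood $\mathcal{U}$ of $\nu^*$ and a continuous map $(\hat\mu,\hat\rho):\mathcal{U}\to\R^2\times\R^2$ with the following properties.
\begin{enumerate}
\item The map is smooth where $\hat\rho_1,\hat\rho_2>0$. The preimage of any sufficiently small closed neighborhood of $(\mu^*,0)$ is compact.
\item If $\mu$ is close to $\mu^*$, and $\omega\in\Sph$ is any point with $\nu(\mu,\omega)\in\mathcal{U}$, then $\omega_1>0$ and
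$$(\hat\mu,\hat\rho)(\nu(\mu,\omega))=(\mu,\rho(\omega)).$$
\end{enumerate}
\end{lem}

\begin{proof}
Near $e_1$, we use $y=(y^1,y^2)$ as coordinates. Then $Y_\mu=\Phi(\mu,\rho)$, with $\Phi$ smooth in a full neighborhood of $(\mu^*,0)$. Subscripts on $\Phi$ denote derivatives in $\rho$. As an endomorphism, the spherical Hessian is
$$
(I-y\otimes y)D_y^2\Phi-(y\cdot D_y\Phi)I.
$$
Vectors in $\R^{d_i}$ orthogonal to $y^i$ are eigenvectors, with eigenvalue
$$
\alpha_i:=2\Phi_i-2(\rho_1\Phi_1+\rho_2\Phi_2).
$$
When $\rho_1,\rho_2>0$, the Hessian acts on the span of $y^1$ and $y^2$, in this basis, by the matrix
$$
\alpha_j\delta_{ij}+\rho_j\Big(4\Phi_{ij}-2\Phi_j-4\sum_l\rho_l\Phi_{lj}\Big).
$$
Since $\alpha_1\ne\alpha_2$, this matrix has smooth eigenvalues $\alpha_j+D_j$ near $(\mu^*,0)$. We have $D_j=0$ when $\rho_j=0$, and $\partial D_j/\partial\rho_j=4\Phi_{jj}-2\Phi_j$ at $\rho=0$.

For a function $\Phi=h(\sqrt{1-\rho_j})$, the last expression equals $h''(1)$. When $\mu=\mu^*$, we have $h=P_k$ along the $\rho_1$-axis, and $h(x_1)=x_1^k$ along the $\rho_2$-axis. In both cases $h''(1)>0$. Hence $D_j$ is $\rho_j$ times a positive smooth function.

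For $(\mu,\omega)$ near $(\mu^*,e_1)$, it follows that $J(\nu(\mu,\omega))=K(\mu,\rho(\omega))$, where
$$
K:=\Big(\alpha_1+\frac{D_1}{d_1},\ \alpha_2+\frac{D_2}{d_2},\ \frac{\sqrt{d_1-1}}{d_1}D_1,\ \frac{\sqrt{d_2-1}}{d_2}D_2\Big).
$$
The Jacobian matrix of $K$ at $(\mu^*,0)$ is block triangular. The block $\partial\alpha/\partial\mu$ has the entries \eqref{EqnZonal}, and is invertible because $k+d_i-1>d_i$. The other diagonal block is invertible because $d_i\ge2$. So $K$ is a local diffeomorphism.

Define $(\hat\mu,\hat\rho):=K^{-1}\circ J$. Property (1) follows from \eqref{EqnProper} and the fact that $\hat\rho_i>0$ forces $\sigma_i>0$.

For (2), the entries of $\nu(\mu,\omega)$ add up to $-\Lambda_kY_\mu(\omega)$. If $\mathcal{U}$ is small and $\mu$ is close to $\mu^*$, then $Z_1(\omega)$ is close to $1$. This places $\omega$ near $e_1$, where the formula above applies.
\end{proof}

We first solve the equation with a small localized source, and then use Lemma \ref{LemReading} to absorb the source into the operator.

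\begin{proof}[Proof of Theorem \ref{ThmPulse}]
Fix $\kappa>0$ so small that Lemma \ref{LemReading} applies on the set $\{|\mu-\mu^*|\le2\kappa,\ |\rho_i|\le5\kappa\}$, and $\nu(\mu,\omega)\in\mathcal{U}$ whenever $\omega_1>0$ and $(\mu,\rho(\omega))$ lies in this set. Define
$$
\mu(s):=\mu^*+\kappa(\cos s,\sin s),\qquad Y(s,\omega):=Y_{\mu(s)}(\omega).
$$
We use the nested squares
$$
\Omega_1:=(2\kappa,3\kappa)^2,\qquad\Omega_2:=[\tfrac32\kappa,\tfrac72\kappa]^2,\qquad\Omega_3:=[\kappa,4\kappa]^2,
$$
and put $U_i:=\{\omega\in\Sph:\ \omega_1>0,\ \rho(\omega)\in\Omega_i\}$.

No non-zero element of $\V$ vanishes on $U_1$. Hence there are invariant functions $\chi_1,\dots,\chi_n\in C_c^\infty(U_1)$ such that the $\Pi\chi_j$ form a basis of $\V$.

\vem

\textit{Step 1: The equation with a source.}

With $\tau=\delta^2$ and $\varphi=1+\delta Y+\delta^2\psi$, we solve
\begin{equation}
\label{EqnSource}
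F_0(\Hs_\tau\varphi)+\delta^2\sum_jc_j(s)\chi_j(\omega)=\varphi^{\gamma-1}\quad\text{on }\T\times\Sph.
\end{equation}
Fix an integer $m>d/2+3$, and let $\|\cdot\|$ be the $W^{m,2}$ norm. This space is an algebra, and it embeds into $C^3$. The unknowns are $c_j\in W^{m,2}(\T)$ and an invariant $\psi\in W^{m+2,2}(\T\times\Sph)$ with $\Pi\psi(s,\cdot)=0$ for all $s$. We measure them by $\|\psi\|+\|\Hs_\tau\psi\|+\|c\|$.

On the product of $e^{ijs}$ with a spherical harmonic of degree $l\ne k$, the operator $L_\tau$ acts as multiplication by
$$
-a_0\xi^2+ib\xi+a(\Lambda_k-\Lambda_l),\qquad\xi=\tau j.
$$
As $b>0$, this number does not vanish for any real $\xi$. Its modulus is therefore at least $C^{-1}(1+\xi^2+\Lambda_l)$. It follows that
$$
\mathcal{L}(\psi,c):=L_\tau\psi+\sum_jc_j\chi_j
$$
is an isomorphism onto the invariant $W^{m,2}$ functions, with inverse bounded uniformly in $\tau\in(0,1]$. To invert it, one first finds $c$ by applying $\Pi$, and then solves for $\psi$.

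By Lemma \ref{LemExpansion}, equation \eqref{EqnSource} reads
\begin{equation}
\label{EqnFixedPoint}
\mathcal{L}(\psi,c)=-q_Y-E_\delta(\psi),
\end{equation}
where
$$
E_\delta(\psi):=\delta^{-1}L_\tau Y+\delta^{-2}\mathcal{Q}\big(\omega,\varphi-1,\Hs_\tau(\varphi-1)\big)-q_Y.
$$
Both $L_\tau Y$ and $\Hs_\tau Y-\Hs_0Y$ are $O(\delta^2)$. By Taylor's formula for $\mathcal{Q}$, the size and the Lipschitz constant of $E_\delta$ are $O(\delta)$ on bounded sets.

For small $\delta$, the contraction principle gives a unique solution of \eqref{EqnFixedPoint} in a large ball, whose radius is independent of $\delta$. Since $\Pi q_Y=0$, and by \eqref{EqnDN}, this solution satisfies
\begin{equation}
\label{EqnEstimates}
\|c\|_{C^3}=O(\delta),\qquad\|\delta^{-1}N(\Hs_\tau\varphi)-\nabla^2Y\|_{C^3}=O(\delta).
\end{equation}

If we replace $\mu(s)$ by $\mu(s+h)$, the fixed point depends smoothly on $h$. By uniqueness, it is the translate of $(\psi,c)$. Thus $c$ is smooth, and then $\varphi$ is smooth by elliptic regularity.

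\vem

\textit{Step 2: Absorbing the source.}

Let $\nu_\delta(s,\omega)$ be $\delta^{-1}$ times the coordinate $\nu$ of $\Hs_\tau\varphi$ in \eqref{EqnCone}. By \eqref{EqnEstimates}, it converges uniformly to $\nu(\mu(s),\omega)$. For $\nu\in\mathcal{U}$ with $\hat\mu(\nu)\ne\mu^*$, define
$$
\vartheta(\nu):=\big(\arg(\hat\mu(\nu)-\mu^*),\ \hat\rho(\nu)\big)\in\T\times\R^2.
$$

By invariance, the functions
$$
\Theta_\delta:=\vartheta(\nu_\delta),\qquad S:=\frac{1}{t(\Hs_\tau\varphi)}\sum_jc_j\chi_j
$$
on $\T\times U_3$ are smooth functions of $(s,\rho)\in\T\times\Omega_3$. The function $S$ is supported in $\T\times\Omega_1$, with $\|S\|_{C^2}=O(\delta)$.

By Lemma \ref{LemReading} and \eqref{EqnEstimates}, the map $\Theta_\delta$ converges to the identity in $C^3$. For small $\delta$, it is a diffeomorphism onto its image. The function $S\circ\Theta_\delta^{-1}$, extended by zero, is then smooth and supported in $\T\times\Omega_2$, with $C^2$ norm $O(\delta)$.

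Take $\zeta\in C_c^\infty((\kappa/2,2\kappa))$ with $\zeta=1$ near $\kappa$, and define
$$
G(\nu):=\zeta(|\hat\mu(\nu)-\mu^*|)\cdot(S\circ\Theta_\delta^{-1})(\vartheta(\nu)),
$$
extended by zero. By Lemma \ref{LemReading}(1), this is a smooth symmetric function supported in the fixed compact set
$$
\mathcal{K}:=\{\nu\in\mathcal{U}:\ |\hat\mu-\mu^*|\in\operatorname{supp}\zeta,\ \hat\rho\in\Omega_2\},
$$
and $\|G\|_{C^2}=O(\delta)$. By Lemma \ref{LemAdmissible}, the operator $F:=F_{\delta,G}$ is admissible for small $\delta$.

We claim that
\begin{equation}
\label{EqnAbsorbed}
t(\Hs_\tau\varphi)\,G(\nu_\delta)=\sum_jc_j\chi_j\quad\text{on }\T\times\Sph.
\end{equation}
On $\T\times U_3$, this holds by the definition of $G$. On the closure of the complement, Lemma \ref{LemReading}(2) gives $\nu(\mu(s),\omega)\notin\mathcal{K}$. By compactness, $\nu_\delta\notin\mathcal{K}$ there for small $\delta$, and both sides of \eqref{EqnAbsorbed} vanish.

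Together, \eqref{EqnPerturbed}, \eqref{EqnSource} and \eqref{EqnAbsorbed} give $F(\Hs_\tau\varphi)=\varphi^{\gamma-1}$.

\vem

\textit{Step 3: Oscillation.}

The function $u$ in \eqref{EqnAnsatz} is a convex solution that vanishes only at the origin, and $u_r$ is periodic in $\log r$. By convexity,
$$
r^{-\beta}\sup_{B_r}u=\max_{\Sph}\varphi(\tau\log r,\cdot).
$$
At $s=0$ and $s=\pi$, we have $Y=(1\pm\kappa)Z_1$. The corresponding maxima are $1+\delta(1\pm\kappa)+O(\delta^2)$. These two values differ for small $\delta$, and each is attained along a sequence $r\to0$.
\end{proof}

\end{document}
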